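\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^{n}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of convergence of the Allen--Cahn equation]
{A short proof of convergence \\ of the Allen--Cahn equation with a zero Neumann \\ boundary condition on non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kagaya's theorem that, on any smooth bounded domain, the energy measures of the Neumann problem for the Allen--Cahn equation converge to a Brakke flow with a generalized right angle condition.
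The initial data only need to have bounded energy and values in $[-1,1]$.
The new ingredient is a $W^{1,1}$ bound for the positive part of the discrepancy, which is obtained by integration by parts at a fixed time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The Allen--Cahn equation \cite{AC} describes a thin layer that separates two phases and moves under surface tension.
We study it on a bounded domain $\Omega\subset\R^n$ with smooth boundary and outer unit normal $\nu$:
\begin{equation}\label{ac}
\left\{
\begin{aligned}
&\partial_t u_\ep=\Delta u_\ep-\ep^{-2}W'(u_\ep) &&\text{in } \Omega\times(0,\infty),\\
&\langle\nabla u_\ep,\nu\rangle=0 &&\text{on } \partial\Omega\times(0,\infty),\\
&u_\ep(\cdot,0)=u_{\ep,0} &&\text{in } \Omega .
\end{aligned}
\right.
\end{equation}
Here $W$ is a double-well potential vanishing at $\pm1$.
As $\ep\to0$, the energy measures
\begin{equation}\label{def-mu}
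\mu_\ep^t:=\left(\frac{\ep|\nabla u_\ep(\cdot,t)|^2}{2}+\frac{W(u_\ep(\cdot,t))}{\ep}\right)\Ln\lfloor_\Omega
\end{equation}
should concentrate on a hypersurface that moves by mean curvature and meets $\partial\Omega$ orthogonally.
In the framework of Brakke \cite{B}, this was proved by Mizuno and Tonegawa \cite{MT} for strictly convex domains, and by Kagaya \cite{K} for all domains under further assumptions on the initial data.
We give a short proof of Kagaya's theorem that does not need these further assumptions.

The main difficulty is to show that the discrepancy
\[
\xi=\frac{\ep|\nabla u|^2}{2}-\frac{W(u)}{\ep}
\]
vanishes in the limit.
In $\R^n$, Ilmanen \cite{I} did this with the maximum principle and a monotonicity formula for the backward heat kernel.
The proof in \cite{K} develops this method along the lines of \cite{LST,MT,TT}.
It uses a pointwise bound $\xi\le C\ep^{-\lambda}$, a monotonicity formula with a reflected kernel, a bootstrap for the upper density ratio, a clearing-out lemma and a forward density argument.
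None of these steps appears below.

A second method works at a fixed time and uses only the bounds on the energy and its dissipation.
Under such bounds, Chen \cite{C} proved by a blow-up argument that the positive part $\xi^+$ tends to zero in $L^1$.
For $n=2,3$, R\"oger and Sch\"atzle \cite{RS} proved in the interior that $\xi$ vanishes and that the limit is an integral varifold, and Sato \cite{Sa} used their theorem to derive Brakke's inequality in these dimensions.
Nguyen and Wang \cite{NW} treated higher dimensions under a stronger integrability assumption on the diffuse mean curvature.
We follow Sato's plan, but we prove the required fixed-time statement from the beginning, in every dimension and up to the boundary (Proposition \ref{pro-limit}).
It does not include integrality, which is not part of the main theorems of \cite{K}; for integrality in the interior see \cite{T}.

The idea is as follows.
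The stress tensor $\T$ of $u$, extended by zero outside $\Omega$, has a divergence of bounded mass.
Its eigenvalue in the direction of $\nabla u$ is $-\xi$, and this spoils the monotonicity formula where $\xi>0$.
We show that $\nabla\xi^+$ is bounded in $L^1$.
Hence $\T+2\xi^+I$ also has a divergence of bounded mass, and its corresponding eigenvalue is $|\xi|$.
The monotonicity formula for this tensor holds on ordinary balls, which may cross $\partial\Omega$, and contains $|\xi|$ with a favorable sign.
Integrating it from radius $\ep$ to radius $1$ gives both a lower density bound and the vanishing of $\xi$.

We have not found the bound on $\nabla\xi^+$, or this correction of the stress tensor, in the literature.
The other ingredients are known.
The computation behind the bound is a form of the Bochner identity, which also underlies Modica's pointwise estimate \cite{M} and the $P$-function method \cite{Sp}.
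Its boundary term goes back at least to \cite{CH}, and Lemma \ref{lem-stress} is essentially contained in \cite{MT,K}.
Elliptic monotonicity formulas with a discrepancy term, and estimates like Lemma \ref{lem-wells}, appear in \cite{HT,RS}.
Discarding the points where the first variation is large compared with the mass is a device from Allard's compactness theorem \cite{A}.
The final lower semicontinuity argument is the usual one \cite{H,I,Sa}.

Section \ref{sec:not} fixes the notation and states the two results that we quote from geometric measure theory.
Section \ref{sec:as} contains the assumptions and the main theorems.
We bound $\nabla\xi^+$ in Section \ref{sec:dis}, derive the monotonicity formula in Section \ref{sec:mono}, and apply it in Section \ref{sec:den}.
The main theorems are proved in Section \ref{sec:main}.

\section{Notations and basic definitions}\label{sec:not}

\subsection{Basic notations}

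We write $B_r(x)$ for the \emph{closed} ball in $\R^n$, $\Ln$ and $\Hn$ for the Lebesgue and Hausdorff measures, $\omega_n:=\Ln(B_1(0))$ and $a^+:=\max\{a,0\}$.
For matrices, $A\cdot B:=\sum_{j,k}A_{jk}B_{jk}$ and $|A|^2:=A\cdot A$, and $I$ is the identity.
Radon measures are regarded as outer measures, their convergence is weak convergence, and $\mu(\phi):=\int\phi\,d\mu$.
The number $\kappa$ is an upper bound for the absolute values of the principal curvatures of $\partial\Omega$.

We use Besicovitch's covering theorem \cite[Section 1.5.2]{EG} in the following form.

\begin{lem}\label{lem-bes}
Let $\mu_1,\mu_2$ be Radon measures on $\R^n$, let $A\subset\R^n$ and $\Lambda\ge0$.
Suppose that for each $x\in A$ there is $r\in(0,1]$ with $\mu_1(B_r(x))\le\Lambda\mu_2(B_r(x))$.
Then $\mu_1(A)\le c(n)\Lambda\mu_2(\R^n)$.
\end{lem}

Indeed, $A$ is covered by $c(n)$ countable disjoint families of such balls.

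\subsection{Varifolds}

A varifold $V$ is a Radon measure on $\R^n\times\mathbf{G}(n,n-1)$, where each hyperplane $S\in\mathbf G(n,n-1)$ is identified with the orthogonal projection onto it.
Its weight $\|V\|$ is its projection to $\R^n$, and its first variation is
\[
\delta V(g):=\int\nabla g(x)\cdot S\,dV(x,S),\qquad g\in C^1_c(\R^n;\R^n).
\]
We call $V$ and $\|V\|$ rectifiable if $V(\phi)=\int_\Sigma\phi(x,\mathrm{Tan}_x\Sigma)\theta(x)\,d\Hn$ for a countably $(n-1)$-rectifiable set $\Sigma$ and a locally integrable multiplicity $\theta$.
In this case $\|V\|$ determines $V$.
When the total variation $\|\delta V\|$ is finite, $\delta V$ is a vector-valued measure, and we set
\[
\delta V\lfloor_{\partial\Omega}^\top(g):=\delta V\lfloor_{\partial\Omega}(g-\langle g,\nu\rangle\nu).
\]

\begin{thm}[Allard {\cite[5.5(1)]{A}}, {\cite[Theorem 42.4]{S}}]\label{thm-allard}
A varifold $V$ is rectifiable if $\|\delta V\|$ is locally finite and $\liminf_{r\downarrow0}r^{1-n}\|V\|(B_r(x))>0$ for $\|V\|$-a.e.\ $x$.
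\end{thm}

For $n=1$ this just says that $\|V\|$ is purely atomic.

\section{Assumptions and main result}\label{sec:as}

\subsection{Assumptions and a previous result}

As in \cite{K}, the potential $W\in C^3(\R)$ satisfies
\begin{itemize}
\item[(W1)] $W(\pm1)=0$, and $W>0$ elsewhere;
\item[(W2)] $W'>0$ on $(-1,\gamma)$ and $W'<0$ on $(\gamma,1)$, for some $\gamma\in(-1,1)$;
\item[(W3)] $W''(s)\ge\beta$ for $\alpha\le|s|\le1$, for some $\alpha\in(0,1)$ and $\beta>0$.
\end{itemize}
By (W1) and (W3), $W'$ has no zero with $\alpha\le|s|<1$, and on $[-1,1]$ the function $W$ is comparable to $(1-|s|)^2$. Hence
\begin{equation}\label{W}
|\gamma|<\alpha,\qquad |W'|\le C(W)\sqrt{W}\quad\text{on }[-1,1].
\end{equation}
Let $\ep_i\in(0,1)$ tend to zero. We assume that the initial data $u_{\ep_i,0}\in H^1(\Omega)$ satisfy
\begin{equation}\label{as}
|u_{\ep_i,0}|\le1,\qquad \mu^0_{\ep_i}(\Omega)\le E_0\qquad\text{for all } i .
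\end{equation}

\begin{rk}
The hypotheses of \cite{K} imply \eqref{as}.
They also require $C^1$ data that satisfy the boundary condition, together with upper bounds for the density ratios, the gradient and the discrepancy.
We use none of these.
\end{rk}

Write $u_i:=u_{\ep_i}$ and $\mu_i^t:=\mu^t_{\ep_i}$.
By standard parabolic theory \cite{LSU}, \eqref{ac} has a unique solution $u_i\in C([0,\infty);H^1(\Omega))$ with $|u_i|\le1$.
Moreover $u_i(\cdot,t)\in C^3(\Ob)$ for $t>0$, and $\partial_tu_i$ and $\nabla\partial_tu_i$ are continuous on $\Ob\times(0,\infty)$.
For $\phi\in C^1(\Ob\times[0,\infty))$ put
\[
D_i(t):=\int_\Omega\ep_i(\partial_tu_i)^2\,dx,\qquad
J_i(\phi,t):=\int_\Omega\ep_i\phi(\partial_tu_i)^2+\ep_i\partial_tu_i\langle\nabla\phi,\nabla u_i\rangle\,dx .
\]
Differentiating $\mu_i^t(\phi)$ and integrating by parts gives, for $0\le t_1<t_2$,
\begin{equation}\label{local-energy}
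\mu_i^t(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\mu_i^t(\partial_t\phi)-J_i(\phi,t)\,dt .
\end{equation}
The choice $\phi=1$ yields
\begin{equation}\label{energy}
\sup_{t\ge0}\mu_i^t(\Omega)\le E_0,\qquad\int_0^\infty D_i(t)\,dt\le E_0 .
\end{equation}
If $\phi\ge\eta$ for a constant $\eta>0$, then Young's inequality gives
\begin{equation}\label{coercive}
J_i(\phi,t)\ge\frac\eta2D_i(t)-\frac{E_0}{\eta}\sup_\Omega|\nabla\phi(\cdot,t)|^2 .
\end{equation}

\begin{pro}[{\cite[Proposition 5.2]{MT}}]\label{pro-sub}
Along a subsequence, $\mu_i^t$ converges for every $t\ge0$ to a Radon measure $\mu^t$ on $\R^n$ supported in $\Ob$.
\end{pro}

\begin{proof}
For $\phi\in C^1(\Ob)$ with $\phi\ge1$, the function $t\mapsto\mu_i^t(\phi)-tE_0\sup|\nabla\phi|^2$ is nonincreasing by \eqref{local-energy} and \eqref{coercive}.
Apply Helly's selection theorem and a diagonal argument to countably many such $\phi$ whose span is dense in $C(\Ob)$.
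\end{proof}

\subsection{Main results}

Assume (W1)--(W3) and \eqref{as}, and fix any subsequence as in Proposition \ref{pro-sub}.
The next three statements are the main theorems of \cite{K}, now under these weaker assumptions.

\begin{thm}\label{main1}
For a.e.\ $t\ge0$, the measure $\mu^t$ is rectifiable on $\R^n$.
\end{thm}

For such $t$, let $V^t$ be the rectifiable varifold with weight $\mu^t$.
For the remaining $t$, let $V^t$ be any varifold with this weight.

\begin{thm}\label{main2}
We have $\|\delta V^t\|(\R^n)=\|\delta V^t\|(\Ob)<\infty$ for a.e.\ $t\ge0$, and $\int_0^T\|\delta V^t\|(\Ob)\,dt<\infty$ for every $T>0$.
\end{thm}

\begin{thm}\label{main3}
The family $\{V^t\}$ is a Brakke flow with a generalized right angle condition, in the following sense.
\begin{itemize}
\item[(A1)] For a.e.\ $t\ge0$ there is $h_b^t\in L^2(\|V^t\|;\R^n)$ such that
\[
\delta V^t\lfloor^\top_{\partial\Omega}+\delta V^t\lfloor_\Omega=-h_b^t\|V^t\| .
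\]
In particular, the left side is absolutely continuous with respect to $\|V^t\|$.
\item[(A2)] $\displaystyle\int_0^\infty\int_{\Ob}|h_b^t|^2\,d\|V^t\|\,dt\le E_0$.
\item[(A3)] If $\phi\in C^1(\Ob\times[0,\infty))$ is nonnegative and $\langle\nabla\phi,\nu\rangle=0$ on $\partial\Omega$, then for all $0\le t_1<t_2<\infty$
\begin{equation}\label{brakke}
\|V^t\|(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\int_{\Ob}-\phi|h_b^t|^2+\langle\nabla\phi,h_b^t\rangle+\partial_t\phi\;d\|V^t\|\,dt .
\end{equation}
\end{itemize}
\end{thm}

\section{Gradient bound for the discrepancy}\label{sec:dis}

In Sections \ref{sec:dis}--\ref{sec:den} we work with a single function of $x$.
Let $0<\ep<1$ and $u\in C^3(\Ob)$, and set
\[
e:=\frac{\ep|\nabla u|^2}{2}+\frac{W(u)}{\ep},\qquad
\xi:=\frac{\ep|\nabla u|^2}{2}-\frac{W(u)}{\ep},\qquad
f:=\Delta u-\frac{W'(u)}{\ep^2},
\]
and $\mu_\ep:=e\,\Ln\lfloor_\Omega$. Note that $|\xi|\le e$. We assume, for some $K>0$, that
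\begin{equation}\label{H}
|u|\le1,\qquad\langle\nabla u,\nu\rangle=0\ \text{ on }\partial\Omega,\qquad\int_\Omega e+\ep f^2\,dx\le K .
\end{equation}
For a time slice of a solution of \eqref{ac} we have $f=\partial_tu$.
Constants denoted by $c$ depend only on $n$ and $\Omega$, and constants denoted by $C$ may also depend on $W$ and $K$.

\begin{pro}\label{pro-grad}
If \eqref{H} holds, then $\displaystyle\int_\Omega|\nabla\xi^+|\,dx\le cK$.
\end{pro}

We first bound the energy on $\partial\Omega$ by means of the stress tensor
\begin{equation}\label{def-T}
\T:=eI-\ep\nabla u\otimes\nabla u .
\end{equation}

\begin{lem}\label{lem-stress}
For every Lipschitz vector field $g$,
\begin{equation}\label{stress}
\int_\Omega\T\cdot\nabla g\,dx=\int_\Omega\ep f\langle\nabla u,g\rangle\,dx+\int_{\partial\Omega}e\langle\nu,g\rangle\,d\Hn .
\end{equation}
Moreover,
\begin{equation}\label{boundary}
\int_\Omega\ep|f||\nabla u|\,dx+\int_{\partial\Omega}e\,d\Hn\le cK .
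\end{equation}
\end{lem}

\begin{proof}
We have $\dv\T=(W'(u)/\ep-\ep\Delta u)\nabla u=-\ep f\nabla u$ in $\Omega$, and $\T\nu=e\nu$ on $\partial\Omega$. This gives \eqref{stress}.
The first term of \eqref{boundary} is at most $K$, since $\ep|f||\nabla u|\le e+\ep f^2$.
For the second term, take a fixed smooth extension of $\nu$ as $g$ in \eqref{stress}, and use $|\T|\le ce$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-grad}]
On the set $\{\nabla u\ne0\}$, which contains $\{\xi>0\}$, define
\[
A:=\nabla^2u,\qquad N:=\frac{\nabla u}{|\nabla u|},\qquad Y:=\frac{A\nabla u-\Delta u\,\nabla u}{|\nabla u|^2}.
\]
We claim that on this set
\begin{align}
\nabla\xi&=\ep|\nabla u|^2Y+\ep f\nabla u,\label{Y1}\\
\dv Y&\ge-|Y|^2,\label{Y2}\\
|\langle Y,\nu\rangle|&\le\kappa\quad\text{on }\partial\Omega .\label{Y3}
\end{align}
To get \eqref{Y1}, substitute $W'(u)/\ep=\ep(\Delta u-f)$ in $\nabla\xi=\ep A\nabla u-W'(u)\nabla u/\ep$.
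For \eqref{Y2}, use $\dv(A\nabla u-\Delta u\,\nabla u)=|A|^2-(\Delta u)^2$ and $\nabla|\nabla u|^2=2A\nabla u$ to compute
\begin{align*}
|\nabla u|^2\dv Y&=|A|^2-(\Delta u)^2-2\langle AN-\Delta u\,N,AN\rangle\\
&=\big(|A|^2-|AN|^2\big)-|AN-\Delta u\,N|^2\;\ge\;-|\nabla u|^2|Y|^2 .
\end{align*}
Finally, $N$ is tangent to $\partial\Omega$.
Differentiating $\langle\nabla u,\nu\rangle=0$ in the direction $N$ gives $\langle Y,\nu\rangle=-\langle N,\partial_N\nu\rangle$, which proves \eqref{Y3}.

Let $k>0$. The set $\{\xi\ge k\}$ is a compact subset of $\{\nabla u\neq0\}$, so the field $(\xi-k)^+Y$, extended by zero, is Lipschitz on $\Ob$.
Since $W\ge0$, we have $(\xi-k)^+\le\ep|\nabla u|^2/2\le e$.
The divergence theorem, \eqref{Y1}--\eqref{Y3} and Young's inequality now give
\begin{align*}
\kappa\int_{\partial\Omega}e\,d\Hn
&\ge\int_{\{\xi>k\}}\langle\nabla\xi,Y\rangle+(\xi-k)\dv Y\,dx\\
&\ge\int_{\{\xi>k\}}\frac\ep2|\nabla u|^2|Y|^2-\ep|f||\nabla u||Y|\,dx\\
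&\ge\int_{\{\xi>k\}}\frac\ep4|\nabla u|^2|Y|^2-\ep f^2\,dx .
\end{align*}
Letting $k\downarrow0$ and using \eqref{boundary}, we find $\int_{\{\xi>0\}}\ep|\nabla u|^2|Y|^2\,dx\le cK$.
Therefore, by \eqref{Y1} and $|Y|\le1+|Y|^2$,
\[
\int_\Omega|\nabla\xi^+|\,dx\le\int_{\{\xi>0\}}\ep|\nabla u|^2(1+|Y|^2)+\ep|f||\nabla u|\,dx\le cK .\qedhere
\]
\end{proof}

\section{Monotonicity formula}\label{sec:mono}

Define a modified energy density by
\[
m:=e+2\xi^+=\ep|\nabla u|^2+|\xi|,\qquad\text{so that}\qquad e\le m\le3e .
\]
For $x\in\R^n$ and $r>0$ put
\[
M_x(r):=\int_{B_r(x)\cap\Omega}m\,dy,\qquad\Xi_x(r):=\int_{B_r(x)\cap\Omega}|\xi|\,dy .
\]
Both are Lipschitz functions of $r$.

\begin{pro}\label{pro-mono}
If \eqref{H} holds, there is a Radon measure $\lambda$ with $\lambda(\R^n)\le cK$ such that, for every $x\in\R^n$ and a.e.\ $r>0$,
\begin{equation}\label{mono}
rM_x'(r)\ge(n-1)M_x(r)+\Xi_x(r)-r\lambda(B_r(x)).
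\end{equation}
\end{pro}

\begin{proof}
The corrected tensor $\widetilde\T:=\T+2\xi^+I=mI-\ep\nabla u\otimes\nabla u$ satisfies
\begin{equation}\label{trace}
\widetilde\T\le mI,\qquad\tr\widetilde\T=(n-1)m+|\xi| .
\end{equation}
By \eqref{stress} and an integration by parts, for every Lipschitz field $g$,
\begin{equation}\label{corrected}
\int_\Omega\widetilde\T\cdot\nabla g\,dy=\int_\Omega\langle\ep f\nabla u-2\nabla\xi^+,g\rangle\,dy+\int_{\partial\Omega}m\langle\nu,g\rangle\,d\Hn\le\int|g|\,d\lambda,
\end{equation}
where
\[
\lambda:=\big(\ep|f||\nabla u|+2|\nabla\xi^+|\big)\Ln\lfloor_\Omega+m\,\Hn\lfloor_{\partial\Omega}.
\]
Proposition \ref{pro-grad} and \eqref{boundary} show that $\lambda(\R^n)\le cK$.

For $0<s<r$ take $g(y)=\zeta(|y-x|)(y-x)$, where $\zeta$ equals $1$ on $[0,r-s]$, equals $0$ on $[r,\infty)$, and is affine on $[r-s,r]$.
Then $|g|\le r$, and $g$ vanishes outside $B_r(x)$.
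With $v=(y-x)/|y-x|$ we have $\nabla g=\zeta I+|y-x|\zeta'\,v\otimes v$.
Since $\zeta'\le0$, \eqref{trace} gives
\[
\widetilde\T\cdot\nabla g\ge\zeta\big((n-1)m+|\xi|\big)+r\zeta'm .
\]
Inserting this in \eqref{corrected}, we obtain
\[
(n-1)M_x(r-s)+\Xi_x(r-s)-r\,\frac{M_x(r)-M_x(r-s)}{s}\le r\lambda(B_r(x)).
\]
Now let $s\downarrow0$.
\end{proof}

\section{Density ratio lower bound and vanishing of the discrepancy}\label{sec:den}

Throughout this section we assume \eqref{H} and fix $\delta\in(0,1-\alpha)$. The constants $C$ do not depend on $\delta$.

\begin{pro}\label{pro-den}
There are constants $\theta,L>0$, depending only on $\delta,n,\Omega,W$ and $K$, and a set $G\subset\Omega$ such that
\begin{gather}
\mu_\ep(\R^n\setminus G)\le C\delta,\label{G1}\\
\mu_\ep(B_r(x))\ge\theta r^{n-1}\quad\text{for } x\in G\text{ and }\ep\le r\le1,\label{G2}\\
\int_\Omega|\xi|\,dx\le C\delta+\frac{L}{|\log\ep|}.\label{G3}
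\end{gather}
\end{pro}

To start the monotonicity formula we need \eqref{G2} for $r=\ep$. The next two lemmas provide this.

\begin{lem}\label{lem-wells}
We have $\mu_\ep(\{|u|>1-\delta\})\le C\delta$.
\end{lem}

\begin{proof}
Let $\psi$ be the piecewise affine function on $[-1,1]$ with nodes $-1,\,-1+\delta,\,\gamma,\,1-\delta,\,1$ and values $0,\,\delta,\,0,\,-\delta,\,0$ at these nodes.
By (W2), $\psi W'\ge0$.
On the two outer intervals $\psi'=1$, and $\psi W'\ge W$ because $W$ is convex there and $W(\pm1)=0$.
On the two inner intervals $\psi'\ge-\delta/(\alpha-|\gamma|)\ge-C\delta$.
Multiplying the definition of $f$ by $\ep\psi(u)$ and integrating by parts, we get
\[
\int_\Omega\ep\psi'(u)|\nabla u|^2+\frac{\psi(u)W'(u)}{\ep}\,dx=-\int_\Omega\ep f\psi(u)\,dx\le\delta\sqrt{K\Ln(\Omega)} .
\]
The left side is at least $\mu_\ep(\{|u|>1-\delta\})-C\delta\int_\Omega\ep|\nabla u|^2\,dx$, and the last integral is at most $2K$.
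\end{proof}

\begin{lem}\label{lem-start}
There are $\theta_0=\theta_0(\delta,n,W)>0$ and $Z\subset\Omega$ such that $\mu_\ep(Z)\le C\delta$ and $\mu_\ep(B_\ep(x))\ge\theta_0\ep^{n-1}$ for all $x\in\Omega\setminus Z$.
\end{lem}

\begin{proof}
On $\Ob$ let
\[
w:=\frac{W(u)}{\ep}+\xi^+=\max\left\{\frac{W(u)}{\ep},\frac{\ep|\nabla u|^2}{2}\right\},
\]
so that $w\le e\le2w$, and extend $w$ by zero to $\R^n$.
By \eqref{W}, $|W'(u)||\nabla u|\le Ce$.
Together with Proposition \ref{pro-grad} and \eqref{boundary}, this bounds the total variation of $w$:
\[
|Dw|(\R^n)\le\int_\Omega\frac{|W'(u)||\nabla u|}{\ep}+|\nabla\xi^+|\,dx+\int_{\partial\Omega}e\,d\Hn\le\frac C\ep .
\]
Let $\bar w(x)$ be the mean of $w$ over $B_{\delta\ep}(x)$.
Since $\|w(\cdot+y)-w\|_{L^1}\le|y|\,|Dw|(\R^n)$, we have $\|w-\bar w\|_{L^1}\le C\delta$.
On the set $\{\bar w<w/2\}$ we have $e\le2w\le4(w-\bar w)$.
Hence, by Lemma \ref{lem-wells}, the set
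\[
Z:=\{x\in\Omega:\ \bar w(x)<w(x)/2\ \text{ or }\ |u(x)|>1-\delta\}
\]
satisfies $\mu_\ep(Z)\le C\delta$.
For $x\in\Omega\setminus Z$,
\[
\mu_\ep(B_\ep(x))\ge\omega_n(\delta\ep)^n\,\bar w(x)\ge\frac{\omega_n\delta^n}{2}\Big(\min_{|s|\le1-\delta}W(s)\Big)\ep^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-den}]
Let $Z'$ be the set of $x\in\Omega$ such that $M_x(r)\le\delta\lambda(B_r(x))$ for some $r\in(0,1]$.
Since $e\le m$, Lemma \ref{lem-bes} gives $\mu_\ep(Z')\le c\delta\lambda(\R^n)\le C\delta$.
Thus $G:=\Omega\setminus(Z\cup Z')$ satisfies \eqref{G1}.

Let $x\in G$. Dividing \eqref{mono} by $rM_x(r)$, we get
\[
\frac{d}{dr}\log\frac{M_x(r)}{r^{n-1}}\ge\frac{\Xi_x(r)}{rM_x(r)}-\frac1\delta\qquad\text{for a.e.\ }r\in(\ep,1).
\]
Integrate this, using $M_x(\ep)\ge\theta_0\ep^{n-1}$ from Lemma \ref{lem-start}.
With $\theta_1:=\theta_0\exp(-1/\delta)$ the result is
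\begin{equation}\label{log}
\log\frac{M_x(R)}{\theta_1R^{n-1}}\ge\int_\ep^R\frac{\Xi_x(r)}{M_x(r)}\,\frac{dr}{r}\qquad\text{for }\ep\le R\le1 .
\end{equation}
The right side is nonnegative and $m\le3e$, so \eqref{G2} holds with $\theta=\theta_1/3$.

For $R=1$ the left side of \eqref{log} is at most $L_0:=|\log(3K/\theta_1)|$, while $\int_\ep^1dr/r=|\log\ep|$.
So each $x\in G$ has a radius $r\in[\ep,1]$ with
\[
\Xi_x(r)\le\frac{L_0}{|\log\ep|}M_x(r).
\]
By Lemma \ref{lem-bes}, the measure $|\xi|\Ln\lfloor_\Omega$ gives $G$ mass at most $cKL_0/|\log\ep|$.
By \eqref{G1} and $|\xi|\le e$, it gives the complement of $G$ mass at most $C\delta$.
This proves \eqref{G3}.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

To a pair $(\ep,u)$ as in Section \ref{sec:dis} we associate the varifold
\[
V_\ep(\phi):=\int_{\Omega\cap\{\nabla u\ne0\}}\phi(x,I-N\otimes N)\,\ep|\nabla u|^2\,dx,\qquad N=\frac{\nabla u}{|\nabla u|}.
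\]
Since $\ep|\nabla u|^2=e+\xi$, \eqref{def-T} gives
\begin{equation}\label{Vep}
\|V_\ep\|=\mu_\ep+\xi\,\Ln\lfloor_\Omega,\qquad
\delta V_\ep(g)=\int_\Omega\T\cdot\nabla g+\xi\dv g\,dx .
\end{equation}

\begin{pro}\label{pro-limit}
Let $(\ep_j,u_j)$ satisfy \eqref{H} with a common constant $K$, and suppose that $\ep_j\to0$ and $\mu_{\ep_j}\to\mu$. Then the following hold.
\begin{itemize}
\item[(1)] The varifolds $V_{\ep_j}$ converge to a rectifiable varifold $V$ with $\|V\|=\mu$ and $\|\delta V\|(\R^n)\le cK$.
\item[(2)] There is $h_b\in L^2(\mu;\R^n)$ with $\delta V\lfloor_{\partial\Omega}^\top+\delta V\lfloor_\Omega=-h_b\mu$.
\item[(3)] If $\phi\in C(\Ob)$ is positive, and $g\in C(\Ob;\R^n)$ satisfies $\langle g,\nu\rangle=0$ on $\partial\Omega$, then
\[
\int_{\Ob}\phi|h_b|^2-\langle g,h_b\rangle\,d\mu\le\liminf_{j\to\infty}\int_\Omega\ep_j\phi f_j^2+\ep_jf_j\langle g,\nabla u_j\rangle\,dx .
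\]
\end{itemize}
\end{pro}

\begin{proof}
Letting first $j\to\infty$ and then $\delta\downarrow0$ in \eqref{G3}, we see that $\xi_j\to0$ in $L^1(\Omega)$.
In particular $\ep_j|\nabla u_j|^2\Ln\lfloor_\Omega\to\mu$.

Next we show that $\mu$ has positive lower density almost everywhere.
Fix $\delta$, and let $G_j$ be the sets given by Proposition \ref{pro-den}.
Let $U_k$ be the complement of the closure of $\bigcup_{j\ge k}G_j$.
These sets are open and increasing, and $\mu(U_k)\le\liminf_j\mu_{\ep_j}(U_k)\le C\delta$ by \eqref{G1}.
So $U:=\bigcup_kU_k$ has $\mu(U)\le C\delta$.
Every $x\notin U$ is the limit of points $x_j\in G_j$ along some subsequence.
Along that subsequence, \eqref{G2} gives
\[
\mu(B_r(x))\ge\limsup_j\mu_{\ep_j}(B_{r/2}(x_j))\ge\theta(r/2)^{n-1}\qquad\text{for }0<r\le1 .
\]
As $\delta$ is arbitrary, $\liminf_{r\downarrow0}r^{1-n}\mu(B_r(x))>0$ for $\mu$-a.e.\ $x$.

By \eqref{H} and \eqref{boundary}, every subsequence has a further subsequence along which
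\[
V_{\ep_j}\to V,\qquad-\ep_jf_j\nabla u_j\,\Ln\lfloor_\Omega\to\vartheta,\qquad e_j\,\Hn\lfloor_{\partial\Omega}\to\tau ,
\]
where $V$ is a varifold, $\vartheta$ is a vector-valued measure on $\Ob$, and $\tau$ is a measure on $\partial\Omega$.
Passing to the limit in \eqref{Vep} and \eqref{stress} gives
\begin{equation}\label{first-var}
\|V\|=\mu,\qquad\delta V=-\vartheta+\nu\tau ,
\end{equation}
and $\|\delta V\|(\R^n)\le cK$ by \eqref{boundary}.
By Theorem \ref{thm-allard}, $V$ is rectifiable.
It is therefore determined by $\mu$, so the whole sequence $V_{\ep_j}$ converges to it. This proves (1).

Keep the subsequence above, and let $\phi\in C(\Ob)$ be positive.
For $X\in C(\Ob;\R^n)$, the Cauchy--Schwarz inequality and $\ep_j|\nabla u_j|^2\Ln\lfloor_\Omega\to\mu$ give
\[
|\vartheta(\phi X)|^2\le\left(\liminf_j\int_\Omega\ep_j\phi f_j^2\,dx\right)\int\phi|X|^2\,d\mu .
\]
By the Riesz representation theorem in $L^2(\phi\mu)$, we have $\vartheta=H\mu$ with
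\begin{equation}\label{lsc}
\int\phi|H|^2\,d\mu\le\liminf_j\int_\Omega\ep_j\phi f_j^2\,dx .
\end{equation}
Set $h_b:=H$ in $\Omega$ and $h_b:=H-\langle H,\nu\rangle\nu$ on $\partial\Omega$.
The term $\nu\tau$ in \eqref{first-var} is carried by $\partial\Omega$ and is normal to it, so (2) holds.
By (2), $h_b$ is determined by $V$ and does not depend on the subsequence.

To prove (3), we may therefore start from a subsequence that realizes the lower limit in (3).
Since $g$ is tangential on $\partial\Omega$,
\[
\int_\Omega\ep_jf_j\langle g,\nabla u_j\rangle\,dx\to-\int\langle g,H\rangle\,d\mu=-\int\langle g,h_b\rangle\,d\mu .
\]
Adding this to \eqref{lsc} and using $|h_b|\le|H|$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and Theorem \ref{main2}]
Let $D(t):=\liminf_iD_i(t)$. By \eqref{energy} and Fatou's lemma,
\begin{equation}\label{D}
\int_0^\infty D(t)\,dt\le E_0 ,
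\end{equation}
so the Borel set $\mathcal T:=\{t>0:D(t)<\infty\}$ has full measure in $[0,\infty)$.
For $t\in\mathcal T$ and $k\in\mathbb N$, let $i_k(t)$ be the least $i\ge k$ with $D_i(t)<D(t)+1/k$.
The functions $u_{i_k(t)}(\cdot,t)$ satisfy \eqref{H} with $K=E_0+D(t)+1$, and their energy measures converge to $\mu^t$.
By Proposition \ref{pro-limit}(1), $\mu^t$ is rectifiable and
\[
\|\delta V^t\|(\Ob)=\|\delta V^t\|(\R^n)\le c\,(E_0+D(t)+1).
\]
The functions $i_k$ are Borel, and $V^t$ is the limit of the varifolds of $u_{i_k(t)}(\cdot,t)$.
Hence $V^t$, and with it the measure $\delta V^t$ and its total mass, are Borel functions of $t\in\mathcal T$.
Integrating the last inequality over $(0,T)$ and using \eqref{D} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For $t\in\mathcal T$, apply Proposition \ref{pro-limit} to the same sequence.
Part (2) is (A1).
Being a limit of quotients of measures of balls, $h_b^t(x)$ can be chosen Borel in $(x,t)$.
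Part (3) with $\phi=1$ and $g=0$ gives $\int|h_b^t|^2\,d\mu^t\le D(t)$, so (A2) follows from \eqref{D}.

For (A3), suppose first that $\phi\ge\eta$ for a constant $\eta>0$. We claim that for every $t\in\mathcal T$
\begin{equation}\label{slice}
\liminf_{i\to\infty}J_i(\phi,t)\ge\int_{\Ob}\phi|h_b^t|^2-\langle\nabla\phi,h_b^t\rangle\,d\mu^t .
\end{equation}
We may assume that the left side is finite, and we choose a subsequence that realizes it.
By \eqref{coercive}, $D_i(t)$ is bounded along this subsequence, so Proposition \ref{pro-limit} applies to it.
The resulting varifold and vector field are $V^t$ and $h_b^t$, because both are determined by $\mu^t$.
Part (3) with $g=\nabla\phi(\cdot,t)$ gives \eqref{slice}.

Now let $i\to\infty$ in \eqref{local-energy}.
The left side converges by Proposition \ref{pro-sub}, and the term containing $\partial_t\phi$ converges by dominated convergence.
By \eqref{coercive}, the functions $J_i(\phi,\cdot)$ are uniformly bounded from below on $(t_1,t_2)$.
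Fatou's lemma and \eqref{slice} therefore give \eqref{brakke}.

For general $\phi\ge0$, apply this to $\phi+\eta$, which satisfies the same boundary condition.
The additional terms are bounded by a multiple of $\eta E_0$, by \eqref{energy} and (A2), and so vanish as $\eta\downarrow0$.
\end{proof}

\end{document}
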